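# Integrally closed overrings of two-dimensional Noetherian domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the integrally closed rings between an arbitrary two-dimensional Noetherian domain and its quotient field. Each such ring corresponds to a unique triple consisting of a set of height one primes, a closed set of semivaluations and a set of tangent directions, and we determine exactly which triples occur. The proof rests on an analogue of Runge's theorem, which describes all the valuation overrings of any intersection of valuation overrings. As consequences, we characterize the Prüfer and the completely integrally closed overrings, and we show that every integrally closed overring has a smallest closed representation and at most one strongly irredundant representation. Over an analytically normal base, we also characterize the Noetherian and the coherent overrings.

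## 1. Introduction

The overrings of a Dedekind domain are classified by the sets of its maximal ideals. In this article we solve the corresponding problem in dimension two: we classify the integrally closed overrings, Noetherian or not, of a two-dimensional Noetherian domain $D$. The problem is surveyed in [O3]. It is also a main motivation for the work of Olberding and Tartarone [OT] on the local structure of the integrally closed rings between $D$ and $D_f$.

Earlier results describe particular classes of overrings. Loper and Tartarone [LT] treat the rings between $\mathbb Z[X]$ and $\mathbb Q[X]$, and Chang and Peruginelli [CP] classify the Noetherian ones among these. Olberding [O1, O2] studies overrings that are represented irredundantly, or by Noetherian spaces of valuation rings.

The closest work is that of Heinzer, Loper, Olberding and Toeniskoetter, in which $D$ is a regular local ring. They prove that its integrally closed *local* overrings, apart from the essential and divisorial valuation rings, correspond to the Zariski closed connected sets of valuation rings dominating $D$ [HLOT2, Theorem 1.2]. In [HLOT3] they introduce interval rings as a step toward classifying all its integrally closed overrings. Our classification places no restriction on either the base ring or the overring.

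The normalization of $D$ is Noetherian [N, (33.12)] and lies in every integrally closed overring. We therefore assume throughout that **$D$ is a normal Noetherian domain of dimension two, with quotient field $F$.** The letter $\mathfrak p$ denotes a height one prime of $D$, and $\mathfrak m$ a maximal ideal of height two. We call $D$ *analytically normal* if the completion of every $D_{\mathfrak m}$ is normal. This holds if $D$ is excellent or regular.

Let $\mathfrak X$ be the set of valuation overrings of $D$. We give it the *inverse topology*, which has as a basis the sets
$$N(x_1,\dots,x_n)=\{V: x_1,\dots,x_n\in\mathfrak m_V\},\qquad x_i\in F.$$
For $Y\subseteq\mathfrak X$, let $A(Y)$ be the intersection of the rings in $Y$. Every integrally closed overring has this form, and the difficulty is to decide when two sets have the same intersection. The following theorem, proved in Section 4, decides this.

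**Theorem 1.1.** *Suppose $D$ is analytically normal, and let $\emptyset\ne Y\subseteq\mathfrak X$. The valuation overrings of $A(Y)$ are the members of the closure $\overline Y$, together with the members of those connected components of $\mathfrak X\setminus\overline Y$ that contain no $D_{\mathfrak p}$.*

Theorem 4.4 gives the version for arbitrary $D$, in which the components must be computed after completion.

To turn this into a parametrization, let $\mathcal V(D_{\mathfrak m})$ be the compact Hausdorff space of semivaluations $v:D_{\mathfrak m}\to[0,\infty]$ with $v(\mathfrak m)=1$. When $D_{\mathfrak m}$ is regular, this is the valuative tree [FJ, Gr]. Let $\mathcal V$ be the disjoint union of these spaces. Each $v\in\mathcal V$ determines a valuation overring $O_v$; see (2.6). We use the following terms.

- The point $v$ is a *branch* of $\mathfrak p$ if it is infinite on $\mathfrak p$.
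- The point $v$ is *divisorial* if the residue field of $O_v$ is transcendental over $D/\mathfrak m$. The rank two valuation overrings of $D$ contained in $O_v$ are then the *tangent rings* at $v$.
- A tangent ring at a point of a set $K\subseteq\mathcal V$ is *free for $K$* if it is not in the closure of $\{O_v:v\in K\}$. One may picture it as a direction along which $K$ does not accumulate.

Finally, let $\widetilde{\mathcal V}$ be the space built in the same way from the normalized components of the completions of the $D_{\mathfrak m}$, and let $\pi:\widetilde{\mathcal V}\to\mathcal V$ be restriction. If $D$ is analytically normal, then $\pi$ is a homeomorphism and can be ignored.

Consider triples $(\mathcal P,K,\mathcal T)$, where $\mathcal P$ is a set of height one primes, $K$ is a closed subset of $\mathcal V$, and $\mathcal T$ is any set of tangent rings free for $K$. Such a triple is *admissible* if:

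(a) no branch of a member of $\mathcal P$ lies in $K$, and each member of $\mathcal P$ is contained in only finitely many $\mathfrak m$ for which $K$ meets $\mathcal V(D_{\mathfrak m})$;

(b) every connected component of $\pi^{-1}(\mathcal V\setminus K)$ contains a point lying over a branch of a member of $\mathcal P$.

In Section 5 we prove our main result.

**Theorem 1.2.** *The assignment*
$$(\mathcal P,K,\mathcal T)\longmapsto H=\bigcap_{\mathfrak p\notin\mathcal P}D_{\mathfrak p}\ \cap\ \bigcap_{v\in K}O_v\ \cap\ \bigcap_{T\in\mathcal T}T$$
*is a bijection from the admissible triples onto the integrally closed overrings of $D$. Its inverse is given by $\mathcal P=\{\mathfrak p:H\not\subseteq D_{\mathfrak p}\}$, $K=\{v:H\subseteq O_v\}$, and $\mathcal T=\{T: T\text{ is free for }K,\ H\subseteq T\}$.*

The prime spectrum of $H$ can be read from the triple (Proposition 7.1), as can several of its ideal-theoretic properties.

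**Corollary 1.3.** *Let $H$ correspond to $(\mathcal P,K,\mathcal T)$.*

1. *$H$ is a Prüfer domain if and only if at each divisorial point of $K$ some free tangent ring is omitted from $\mathcal T$.*
2. *$H$ is completely integrally closed if and only if $\mathcal T=\emptyset$ and no isolated point of $K$ is a branch.*
3. *If $D$ is analytically normal, then $H$ is Noetherian if and only if $\mathcal T=\emptyset$ and the rings $O_v$, for $v$ in the boundary of $K$, form a finite character family of DVRs.*

We can also describe all the representations of a given ring. Let $\mathcal B(H)$ be the set of valuation overrings of $H$ that dominate no two-dimensional normal Noetherian local overring of $H$.

**Theorem 1.4.** *Let $H$ be an integrally closed overring of $D$. A nonempty set $Y$ of valuation overrings of $H$ satisfies $A(Y)=H$ if and only if $\mathcal B(H)\subseteq\overline Y$.*

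Thus $\overline{\mathcal B(H)}$ is the smallest closed representation of $H$, an analogue of the Shilov boundary. It follows that strongly irredundant representations are always unique (Corollary 6.3). This is proved in [O1] under the extra hypothesis that the representations are Noetherian spaces or consist of rank two rings. Another consequence is the following.

**Theorem 1.5.** *Suppose $D$ is analytically normal. For an integrally closed overring $H$, the following are equivalent.*

1. *$H$ is coherent.*
2. *$H$ is a Prüfer $v$-multiplication domain.*
3. *Each localization of $H$ at a prime ideal is Noetherian or a valuation ring.*

Theorem 1.1 is modeled on the classical description of a polynomial hull in the plane by filling in holes. Related geometric results are the rigid analytic Runge theorem in [R] and Goodman's theorem on affine open subsets of surfaces [Go]. The role of the components of the completion parallels their role in the Hartshorne–Lichtenbaum theorem [Ha]. Our proofs do not use these results. Their main inputs are Heinzer's theorem on Krull overrings and Zariski's connectedness theorem.

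## 2. Preliminaries

We collect here the facts about spaces of valuation rings that are needed later. The maximal ideal and residue field of a local ring $R$, not necessarily Noetherian, are written $\mathfrak m_R$ and $k(R)$.

**(2.1)** *The inverse topology.* For a domain $R$, let $\operatorname{Zar}(R)$ be the set of its valuation overrings, including the quotient field, with the inverse topology. For local $R$, let $\operatorname{Val}(R)$ be the subspace of those dominating $R$. A normal domain is the intersection of the rings in $\operatorname{Zar}(R)$, and of those in $\operatorname{Val}(R)$ if it is local.

Declaring the sets $N(x_1,\dots,x_n)$ to be both open and closed gives the *patch topology*, which is compact and Hausdorff. The closure of a set in the inverse topology consists of the overrings of the members of its patch closure; see [O4, Proposition 2.1]. In particular:

- a set is closed if and only if it is patch closed and stable under passage to overrings;
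- $\operatorname{Zar}(H)$ is closed in $\mathfrak X$ for each overring $H$, so $A(Y)=A(\overline Y)$;
- $\operatorname{Val}(R)$ is patch closed, hence quasicompact, and it is open in $\operatorname{Zar}(R)$ if $R$ is Noetherian.

**(2.2)** *Valuation overrings.* Every member of $\mathfrak X$ other than $F$ and the $D_{\mathfrak p}$ lies in the open set $X=\bigsqcup_{\mathfrak m}\operatorname{Val}(D_{\mathfrak m})$. By [A, Theorem 1], a ring $V\in\operatorname{Val}(D_{\mathfrak m})$ has rank at most two. If $k(V)$ is transcendental over $D/\mathfrak m$, then $V$ is a DVR and $k(V)$ is finitely generated of transcendence degree one. In this case $V$ is a *hidden prime divisor*.

A rank two member of $\mathfrak X$ is contained either in a hidden prime divisor, and is then a *tangent ring*, or in some $D_{\mathfrak p}$, and is then a *branch* of $\mathfrak p$. We use the same terms for other two-dimensional normal Noetherian domains.

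If a normal local domain $R$ is not a valuation ring, then some $W\in\operatorname{Val}(R)$ has $k(W)$ transcendental over $k(R)$. Indeed, if $x,x^{-1}\notin R$, then $R[x]/\mathfrak m_RR[x]$ is a polynomial ring over $k(R)$ [Se].

**(2.3)** *Noetherian overrings.* Every overring of $D$ has dimension at most two. The normalization of a finitely generated overring is a Krull domain [N, (33.10)], and every Krull overring of $D$ is Noetherian [He, Theorem 9].

**(2.4)** *Connectedness.* If $R$ is a normal local domain, then $\operatorname{Val}(R)$ is connected in the Zariski topology. This is the form of Zariski's connectedness theorem proved in [HLOT1, Theorem 1.1]. It is then connected in the inverse topology too, since the two topologies have the same clopen sets.

**(2.5)** *Sheets and spots.* The completion $\widehat{D_{\mathfrak m}}$ is Cohen–Macaulay, hence equidimensional. A *sheet* of $D$ over $\mathfrak m$ is the normalization $S$ of $\widehat{D_{\mathfrak m}}/\mathfrak q$, for a minimal prime $\mathfrak q$. It is a two-dimensional complete normal local domain containing $D$, and $\mathfrak mS$ is $\mathfrak m_S$-primary. Set
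$$\widetilde X=\bigsqcup_S\operatorname{Val}(S),\qquad r:\widetilde X\to X,\quad r(U)=U\cap F.$$
The map $r$ is continuous for both topologies and does not raise rank. We call $U\in\widetilde X$ a branch of $\mathfrak p$ if $r(U)$ is one.

A *spot* of $S$ is a ring $O=B_Q$, where $B$ is a finitely generated normal overring of $S$ and $Q$ is a maximal ideal over $\mathfrak m_S$. Since $S$ is excellent, $\dim O=2$ and $\widehat O$ is a normal domain.

*The sets $\operatorname{Val}(O)$ form a basis of $\widetilde X$ consisting of connected quasicompact open sets.* To see that they are open, write $B=S[b_1,\dots,b_n]$ and choose monic $g_i\in S[t]$ with $g_i(b_i)\in Q$. Then $\operatorname{Val}(O)$ is defined by requiring the $g_i(b_i)$ and finitely many generators of $Q$ to lie in the maximal ideal. To see that they form a basis, let $U\in\operatorname{Val}(S)\cap N(x_1,\dots,x_n)$. The center of $U$ on the normalization of $S[x_1,\dots,x_n]$ is maximal, and it defines a spot $O$ with $U\in\operatorname{Val}(O)\subseteq N(x_1,\dots,x_n)$.

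Consequently, components of open subsets of $\widetilde X$ are open. By (2.2), every nonempty open subset of $\widetilde X$ contains a hidden prime divisor of a sheet, together with its infinitely many tangent rings.

**(2.6)** *Semivaluations.* Let $R$ be $D_{\mathfrak m}$ or a sheet over $\mathfrak m$. Let $\mathcal V(R)$ be the set of maps $v:R\to[0,\infty]$ satisfying
$$v(0)=\infty,\quad v(1)=0,\quad v(ab)=v(a)+v(b),\quad v(a+b)\ge\min(v(a),v(b)),\quad \min_{a\in\mathfrak m}v(a)=1,$$
with the topology of pointwise convergence. Define $\rho:\operatorname{Val}(R)\to\mathcal V(R)$ by
$$\rho(V)(a)=\sup\{p/q:a^q\in\mathfrak m^pV\}.$$

If $V$ has rank one, $\rho(V)$ is its normalized valuation. If $V$ is a tangent ring contained in $W$, then $\rho(V)=\rho(W)$. If $V$ is a branch of a prime $\mathfrak q$, then $\rho(V)$ is infinite on $\mathfrak q$ and induces on $R/\mathfrak q$ the valuation of $V/\mathfrak qR_{\mathfrak q}$.

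Thus each fiber $\rho^{-1}(v)$ contains exactly one ring $O_v$ that is not a tangent ring, and its other members are the tangent rings contained in $O_v$. Moreover, $O_{\rho(V)}$ is the localization of $V$ at $\sqrt{\mathfrak mV}$.

For $a\ne0$, we have $\rho(V)(a)>t$ if and only if $a^q/b\in\mathfrak m_V$ for some $p/q>t$ and some $0\neq b\in\mathfrak m^p$. We have $\rho(V)(a)<t$ if and only if $a^{-q}\mathfrak m^p\subseteq\mathfrak m_V$ for some $p/q<t$. These conditions are open, so $\rho$ is continuous. As a map from a quasicompact space onto a Hausdorff space, it is closed. Its fibers are connected, since $O_v$ is in the closure of each point of $\rho^{-1}(v)$. It follows that:

- for open $G\subseteq\mathcal V(R)$, the components of $\rho^{-1}(G)$ are the preimages of the components of $G$;
- every neighborhood of $O_v$ contains $\rho^{-1}(G)$ for some neighborhood $G$ of $v$.

With $\widetilde{\mathcal V}=\bigsqcup_S\mathcal V(S)$, we have $\pi\rho=\rho r$.

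## 3. Passage to the completion

In this section we compare $X$ with $\widetilde X$. The first two lemmas say that $r$ is surjective and nearly injective. The first is standard.

**Lemma 3.1.** *Let $R$ be a two-dimensional normal Noetherian local domain. Every $V\in\operatorname{Val}(R)$ extends to a member of $\operatorname{Val}(T)$ for some sheet $T$ of $R$.*

*Proof.* The ring $C=V\otimes_R\widehat R$ is flat over $V$, and $C/\mathfrak m_VC=k(V)$. Choose a minimal prime $\mathfrak n$ of $C$ inside the maximal ideal $\mathfrak m_VC$. By flatness $\mathfrak n\cap V=0$. Hence $\mathfrak n$ survives in $\operatorname{Frac}(R)\otimes_R\widehat R$, which is a localization of $\widehat R$. Thus $C/\mathfrak n$ is an overring of $\widehat R/\mathfrak q$ for a minimal prime $\mathfrak q$. A valuation overring of $C/\mathfrak n$ centered on $\mathfrak m_VC/\mathfrak n$ dominates both $V$ and the normalization of $\widehat R/\mathfrak q$. ∎

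**Lemma 3.2.** *For each $\mathfrak m$ there is a finite set $E_{\mathfrak m}$ of branches of height one primes of the sheets over $\mathfrak m$ such that every $U\notin E_{\mathfrak m}$ lying over $\mathfrak m$ is the only extension of $r(U)$ in $\widetilde X$. In particular, $r$ has finite fibers. If $D$ is analytically normal, then $r$ and $\pi$ are homeomorphisms.*

*Proof.* Let $C$ be the reduced ring of $\widehat{D_{\mathfrak m}}$. Its normalization $\widetilde C$ is the product of the sheets over $\mathfrak m$ and is finite over $C$. Choose a nonzerodivisor $c\in C$ with $c\widetilde C\subseteq C$. Let $E_{\mathfrak m}$ be the finite set of $U$ with $\rho(U)(c)=\infty$.

Suppose $U\notin E_{\mathfrak m}$ and $r(U')=r(U)$. Regard $u=\rho(U)$ and $u'=\rho(U')$ as semivaluations on $\widetilde C$. They agree on $D_{\mathfrak m}$. They therefore agree on $C$, because $\min(u(a),n)$ depends only on $a$ modulo $\mathfrak m^nC$. Since $u(s)=u(cs)-u(c)$, they agree on $\widetilde C$. So $U$ and $U'$ belong to the same sheet and the same fiber of $\rho$.

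If $U\neq U'$, then both lie in the hidden prime divisor $W=O_u$. A unit of $W$ is a quotient of images of two elements of $C$. Approximating these by elements of $D_{\mathfrak m}$ shows that $k(W)=k(W\cap F)$. The distinct images of $U$ and $U'$ in this field are then also the images of $r(U)$ and $r(U')$, a contradiction.

If $D$ is analytically normal, take $c=1$. Then $r$ and $\pi$ are continuous bijections, and $\pi$ is a homeomorphism by compactness. The image under $r$ of a closed subset of $\operatorname{Val}(S)$ is patch closed. It is stable under passage to overrings in $X$, since such an overring of $r(U)$ is a localization $\Sigma^{-1}r(U)=r(\Sigma^{-1}U)$. So $r$ is closed. ∎

A normal Noetherian local overring of $D$ need not be essentially of finite type over $D$. The next lemma provides a substitute. Its proof is in the spirit of the criterion for spots in [HHS].

**Lemma 3.3.** *Let $R$ be a two-dimensional normal Noetherian local overring of $D$, and let $V\in\operatorname{Val}(R)$. There are a spot $O$ of a sheet of $D$ and $U\in\operatorname{Val}(O)$ such that*
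$$r(U)=V,\qquad R\subseteq O,\qquad \sqrt{\mathfrak m_RO}=\mathfrak m_O.$$
*If $D$ is analytically normal, then $\operatorname{Val}(R)$ is open in $\mathfrak X$.*

*Proof.* Since $R$ is not a valuation ring, it dominates some $D_{\mathfrak m}$. By (2.2), some $W\in\operatorname{Val}(R)$ has $k(W)$ transcendental over $k(R)$, and $k(W)$ is finitely generated of transcendence degree one over $D/\mathfrak m$. Hence $k(R)$ is finite over $D/\mathfrak m$.

By Lemma 3.1, extend $V$ to $V'\in\operatorname{Val}(T)$ for a sheet $T$ of $R$. Let $C$ be the image of $\widehat{D_{\mathfrak m}}\to\widehat R\to T$. This is a complete local domain containing $D$. Write $\mathfrak m_R=(a_1,\dots,a_n)$, and note that $a_i\in F\subseteq\operatorname{Frac}(C)$. Let $B\subseteq T$ be the normalization of $C[a_1,\dots,a_n]$, which is finitely generated over $C$. Let $O$ be the localization of $B$ at the maximal ideal $\mathfrak m_T\cap B$.

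The module $T/(a_1,\dots,a_n)T$ has finite length over $C$, so $T$ is a finite $\widehat O$-module. Therefore
$$2=\dim T\le\dim O\le\dim C\le2.$$
Thus $C$ is the quotient of $\widehat{D_{\mathfrak m}}$ by a minimal prime. Its normalization $S$ is a sheet of $D$, and $O$ is a spot of $S$.

Since $\widehat O$ is a normal domain of dimension two, it embeds in $T$, and $T\cap\operatorname{Frac}(\widehat O)=\widehat O$. By faithful flatness,
$$R\subseteq T\cap\operatorname{Frac}(O)\subseteq\widehat O\cap\operatorname{Frac}(O)=O.$$
Every prime of $O$ is contracted from $T$, and $\mathfrak m_RT$ is $\mathfrak m_T$-primary, so $\sqrt{\mathfrak m_RO}=\mathfrak m_O$. Take $U=V'\cap\operatorname{Frac}(S)$.

If $D$ is analytically normal, then $r(\operatorname{Val}(O))$ is an open neighborhood of $V$ contained in $\operatorname{Val}(R)$. ∎

## 4. Valuation overrings of an intersection

We now determine $\operatorname{Zar}(A(Y))$ for every $Y$. The first lemma is a case of the known fact that localization commutes with quasicompact intersections.

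**Lemma 4.1.** *Let $Z\subseteq\mathfrak X$ be nonempty and closed, and let $H=A(Z)$. Every valuation ring that is a localization of $H$ belongs to $Z$. In particular, $H\subseteq D_{\mathfrak p}$ if and only if $D_{\mathfrak p}\in Z$.*

*Proof.* Let $\Sigma\subseteq H\setminus\{0\}$ be multiplicatively closed, and let $x\in\bigcap_{V\in Z}\Sigma^{-1}V$. The patch open sets $\{V:sx\in V\}$, for $s\in\Sigma$, cover $Z$. Taking the product of finitely many of the $s$, we find one such set containing $Z$. Hence $\Sigma^{-1}H=\bigcap_{V\in Z}\Sigma^{-1}V$.

Each $\Sigma^{-1}V$ belongs to $Z$. If $\Sigma^{-1}H$ is a valuation ring, its overrings form a finite chain, so it equals one of the $\Sigma^{-1}V$. Finally, if $H\subseteq D_{\mathfrak p}$, then $D_{\mathfrak p}$ is the localization of $H$ at $D\setminus\mathfrak p$. ∎

The second lemma serves as a maximum principle.

**Lemma 4.2.** *Let $x\in F$ and $U\in\widetilde X$ with $x\notin U$. There is a spot $O$ such that $U\in\operatorname{Val}(O)$, no member of $\operatorname{Val}(O)$ contains $x$, and $\operatorname{Val}(O)$ contains a branch of some $\mathfrak p$ with $x\notin D_{\mathfrak p}$.*

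*Proof.* Let $U\in\operatorname{Val}(S)$, let $t=1/x$, and let $B$ be the normalization of $S[t]$. Then $B/tB$ is finite over $S$. The center $Q$ of $U$ on $B$ contains $t$ and $\mathfrak m_S$, so $O=B_Q$ is a spot with $t\in\mathfrak m_O$.

Choose a height one prime $\mathfrak q$ of $B$ with $t\in\mathfrak q\subsetneq Q$. The domain $B/\mathfrak q$ is finite over $S$ and is not a field. So $\mathfrak q\cap S\ne\mathfrak m_S$, and hence $\mathfrak q$ does not contain the maximal ideal $\mathfrak m$ under $S$. Thus $B_{\mathfrak q}\cap F$ is a valuation overring of $D_{\mathfrak m}$ that neither dominates $D_{\mathfrak m}$ nor contains $x$. It must be some $D_{\mathfrak p}$. The composite of $B_{\mathfrak q}$ with a valuation ring dominating $O/\mathfrak qO$ is a branch of $\mathfrak p$ in $\operatorname{Val}(O)$. ∎

**Definition 4.3.** Let $Z\subseteq\mathfrak X$ be nonempty and closed. A *pole* of $Z$ is a prime $\mathfrak p$ with $D_{\mathfrak p}\notin Z$. A *hole* of $Z$ is a connected component of $\widetilde X\setminus r^{-1}(Z)$ that contains no branch of a pole.

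**Theorem 4.4.** *Let $\emptyset\neq Y\subseteq\mathfrak X$. Then $\operatorname{Zar}(A(Y))$ is the union of $\overline Y$ and the images under $r$ of the holes of $\overline Y$.*

*Proof.* Put $Z=\overline Y$ and $H=A(Z)=A(Y)$. Let $U$ lie in a hole $\Phi$, and suppose some $x\in H$ is not in $U$. The connected set $\operatorname{Val}(O)$ of Lemma 4.2 misses $r^{-1}(Z)$, so it lies in $\Phi$. It contains a branch of a prime $\mathfrak p$ with $H\not\subseteq D_{\mathfrak p}$, and this prime is a pole. This contradiction shows that $H\subseteq r(U)$.

Conversely, let $V\in\operatorname{Zar}(H)\setminus Z$. By Lemma 4.1, $V\in X$. Let $U_1,\dots,U_n$ be its extensions in $\widetilde X$, and suppose by way of contradiction that none lies in a hole.

We first reduce to a Noetherian ring. By (2.5), each $U_j$ is joined to a branch of a pole $\mathfrak p_j$ by a finite chain of overlapping sets $\operatorname{Val}(O)$ missing $r^{-1}(Z)$. The union $\Gamma_j$ of this chain is connected and quasicompact. The set
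$$\bigcup_j\bigl(r(\Gamma_j)\cup\{D_{\mathfrak p_j}\}\bigr)$$
is quasicompact and misses $Z$. It is therefore contained in a finite union $\Omega$ of basic open sets missing $Z$.

Let $Z_1=\mathfrak X\setminus\Omega$ and $H_1=A(Z_1)\subseteq H$. The complement of $N(x_1,\dots,x_s)$ is the union of the sets $\operatorname{Zar}(D[1/x_i])$ with $x_i\neq0$. So $Z_1$ is a finite union of sets $\operatorname{Zar}(B)$, with $B$ finitely generated over $D$. Thus $H_1$ is a finite intersection of Krull domains, and it is Noetherian by (2.3).

Let $R$ be the localization of $H_1$ at the center of $V$. If $R$ were a valuation ring, then $V=R\in Z_1$ by Lemma 4.1, whereas $V\in\Omega$. Hence $\dim R=2$. Choose $O$ and $U$ as in Lemma 3.3. Then $U=U_j$ for some $j$.

We claim that $\Gamma_j\subseteq\operatorname{Val}(O)$. By (2.1), a point of $\widetilde X$ that is in the closure of $\operatorname{Val}(O)$, but not in $\operatorname{Val}(O)$, has the form $O_{\mathfrak q}$ with $\mathfrak q$ of height one. Since $\mathfrak m_RO$ is $\mathfrak m_O$-primary, $\mathfrak q\cap R$ is not maximal. Hence $r(O_{\mathfrak q})=R_{\mathfrak q\cap R}$. This is a localization of $H_1$, so it belongs to $Z_1$ by Lemma 4.1. Thus $O_{\mathfrak q}\notin\Gamma_j$. It follows that the nonempty set $\Gamma_j\cap\operatorname{Val}(O)$ is open and closed in $\Gamma_j$, which proves the claim.

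Now a branch of $\mathfrak p_j$ contains $O$, so $H_1\subseteq R\subseteq D_{\mathfrak p_j}$. By Lemma 4.1, $D_{\mathfrak p_j}\in Z_1$. This contradicts the choice of $\Omega$. ∎

*Proof of Theorem 1.1.* Identify $\widetilde X$ with $X$ by Lemma 3.2, and let $Z=\overline Y$. We show that the holes of $Z$ are the components of $\mathfrak X\setminus Z$ containing no $D_{\mathfrak p}$.

Such a component lies in $X$. It contains no branch of a pole, because $D_{\mathfrak p}$ is in the closure of each of its branches. So it is a hole.

Conversely, a hole $\Phi$ is open, and it is closed in $X\setminus Z$. By Theorem 4.4 its closure lies in $\operatorname{Zar}(A(Z))$, which by Lemma 4.1 contains no $D_{\mathfrak p}$ outside $Z$. Hence $\Phi$ is closed in $\mathfrak X\setminus Z$, and so it is a component of this set. ∎

## 5. The classification

By Theorem 4.4, the integrally closed overrings of $D$ correspond to the nonempty closed sets without holes. In this section we describe these sets by triples.

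**Lemma 5.1.** *Let $x\in F$ and $0\ne d\in D$. There are only finitely many rank two rings $V\in\mathfrak X$ whose rank one overring $W$ satisfies $d\in\mathfrak m_W$ and $x\in\mathfrak m_V\setminus\mathfrak m_W$.*

*Proof.* Let $B$ be the normalization of $D[x]$. The center $Q$ of $W$ on $B$ contains $d$ and is properly contained in the center of $V$. So $Q$ is one of the finitely many height one primes containing $d$, and $W=B_Q$. The ring $V/\mathfrak m_W$ is a valuation overring of the one-dimensional Noetherian domain $B/Q$ in which the nonzero residue of $x$ is a nonunit. By the Krull–Akizuki theorem there are only finitely many such rings. ∎

For a triple $(\mathcal P,K,\mathcal T)$, put
$$Z^\sharp=\{F\}\cup\{D_{\mathfrak p}:\mathfrak p\notin\mathcal P\}\cup\rho^{-1}(K)\subseteq\mathfrak X.$$
Let $Z(\mathcal P,K,\mathcal T)$ be obtained from $Z^\sharp$ by deleting the free tangent rings that are not in $\mathcal T$.

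**Lemma 5.2.** *The map $(\mathcal P,K,\mathcal T)\mapsto Z(\mathcal P,K,\mathcal T)$ is a bijection from the triples satisfying (a) onto the nonempty closed subsets of $\mathfrak X$. For these triples, $Z^\sharp$ is also closed.*

*Proof.* Let $Z$ be nonempty and closed. Let $\mathcal P$ be its set of poles, let $K=\rho(Z\cap X)=\{v:O_v\in Z\}$, and let $\mathcal T$ be the set of free tangent rings in $Z$. Then $K$ is closed by (2.6), and $Z=Z(\mathcal P,K,\mathcal T)$. No other triple gives $Z$.

Since $Z$ is stable under passage to overrings, $K$ contains no branch of a pole. Let $\mathfrak p\in\mathcal P$. By Lemma 4.1 there is $x\in A(Z)\setminus D_{\mathfrak p}$. Write $1/x=a/s$ with $a\in\mathfrak p$ and $s\in D\setminus\mathfrak p$. If $\mathfrak p\subset\mathfrak m$ and $s\notin\mathfrak m$, then $Z$ misses $\operatorname{Val}(D_{\mathfrak m})$. Only finitely many maximal ideals contain $\mathfrak p+sD$, so (a) holds.

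Conversely, assume (a). The set $X\setminus Z^\sharp$ is open, since $\rho$ is continuous. Let $\mathfrak p\in\mathcal P$. The open neighborhood $\{V:\mathfrak p\subseteq\mathfrak m_V\}$ of $D_{\mathfrak p}$ meets $Z^\sharp$ in a finite union of patch closed sets $\rho^{-1}(K\cap\mathcal V(D_{\mathfrak m}))$. These contain no branch of $\mathfrak p$, so by (2.1) their closures do not contain $D_{\mathfrak p}$. Hence $Z^\sharp$ is closed.

It remains to show that each free tangent ring $T$ is isolated in $Z^\sharp$. Choose a neighborhood $N=N(x_1,\dots,x_n)$ of $T$ containing no $O_v$ with $v\in K$. We may include among the $x_i$ generators of the center $\mathfrak m$ of $T$. Each member of $N\cap Z^\sharp$ is then a tangent ring $V\subset O_v$ with $x_i\in\mathfrak m_V\setminus\mathfrak m_{O_v}$ for some $i$. By Lemma 5.1, $N\cap Z^\sharp$ is finite. Its members are incomparable, so $T$ is isolated. ∎

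**Lemma 5.3.** *A triple satisfying (a) satisfies (b) if and only if $Z=Z(\mathcal P,K,\mathcal T)$ has no holes.*

*Proof.* We have $\widetilde X\setminus r^{-1}(Z^\sharp)=\rho^{-1}\pi^{-1}(\mathcal V\setminus K)$. So by (2.6), condition (b) says that $Z^\sharp$ has no holes. The sets $Z$ and $Z^\sharp$ have the same poles.

Suppose $\Phi$ is a hole of $Z$. By (2.5) it contains a rank one ring $W$. Then $r(W)$ is not a tangent ring, so $r(W)\notin Z^\sharp$. The component of $W$ in $\widetilde X\setminus r^{-1}(Z^\sharp)$ lies in $\Phi$, and hence is a hole of $Z^\sharp$.

Now suppose $Z$ has no holes, so that $Z=\operatorname{Zar}(H)$ with $H=A(Z)$. Let $U\in\widetilde X\setminus r^{-1}(Z^\sharp)$ lie over $\mathfrak m$, and put $V=r(U)$. Since $\rho(V)\notin K$, there is $x\in H\setminus O_{\rho(V)}$. Then $1/x\in\sqrt{\mathfrak mV}$. Hence $y=ax^q\notin V$ for some $a\in\mathfrak m$ and $q>0$.

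For each $w\in K\cap\mathcal V(D_{\mathfrak m})$ we have $y\in\mathfrak m_{O_w}$, so $y$ lies in every member of $\rho^{-1}(w)$. Apply Lemma 4.2 to $y$. It gives a connected set that misses $r^{-1}(Z^\sharp)$ and contains both $U$ and a branch of some $\mathfrak p$ with $y\notin D_{\mathfrak p}$. Since $y\in H$, the prime $\mathfrak p$ is a pole. So $Z^\sharp$ has no holes. ∎

*Proof of Theorem 1.2.* By Theorem 4.4, the map $H\mapsto\operatorname{Zar}(H)$ is a bijection from the integrally closed overrings onto the nonempty closed sets without holes, with inverse $Z\mapsto A(Z)$. By Lemmas 5.2 and 5.3, these sets correspond bijectively to the admissible triples, and the triple of $\operatorname{Zar}(H)$ is the one in the statement. Finally, $Z(\mathcal P,K,\mathcal T)$ is the closure of
$$\{F\}\cup\{D_{\mathfrak p}:\mathfrak p\notin\mathcal P\}\cup\{O_v:v\in K\}\cup\mathcal T,$$
which gives the formula for $H$. ∎

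## 6. Irredundant representations

In this section $H$ is an integrally closed overring of $D$, and $Z=\operatorname{Zar}(H)$. We first interpret $\mathcal B(H)$ topologically.

**Lemma 6.1.** *A ring $V\in Z$ lies outside $\mathcal B(H)$ if and only if it has an extension in the interior of $r^{-1}(Z)$.*

*Proof.* If $V\notin\mathcal B(H)$, Lemma 3.3 gives a spot $O\supseteq H$ dominated by an extension of $V$. Then $\operatorname{Val}(O)\subseteq r^{-1}(Z)$.

Conversely, suppose an extension of $V$ lies in $\operatorname{Val}(O)\subseteq r^{-1}(Z)$. Then $R=O\cap F$ is a local Krull overring of $H$, and it is Noetherian by (2.3). It is dominated by every member of $r(\operatorname{Val}(O))$. This set contains $V$ and is infinite by Lemma 3.2. So $R$ is not a valuation ring, and $\dim R=2$. ∎

The next lemma lets us disregard the points at which $r$ fails to be injective.

**Lemma 6.2.** *Let $S$ be a sheet, let $\Phi\subseteq\operatorname{Val}(S)$ be open and connected, and let $U\in\Phi$ be a branch of a height one prime $\mathfrak q$ of $S$. Then $\Phi\setminus\{U\}$ is open and connected.*

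*Proof.* The point $U$ is closed in $\operatorname{Val}(S)$. It therefore suffices to find an open neighborhood of $U$ in $\Phi$ that remains connected when $U$ is removed.

By (2.5) and desingularization of excellent surfaces [L], $U$ dominates a regular spot $O$ with $\operatorname{Val}(O)\subseteq\Phi$. Finitely many quadratic transforms along $U$ make the curve defined by $\mathfrak q$ regular. So we may assume that $O$ has regular parameters $a,f$ with $O_{(f)}=S_{\mathfrak q}$. Then $U$ is the only $V\in\operatorname{Val}(O)$ with $f\in\bigcap_na^nV$. Hence $\operatorname{Val}(O)\setminus\{U\}$ is the increasing union of the sets
$$\Gamma_n=\{V\in\operatorname{Val}(O):a^n/f\in\mathfrak m_V\},\qquad n\ge1.$$

The ring $B=O[a^n/f]\cong O[t]/(ft-a^n)$ is Cohen–Macaulay. It is regular away from $f$, and also at $(a,f)$, the only height one prime containing $f$. So $B$ is normal, and $\Gamma_n=\operatorname{Val}(B_{(a,f,t)})$ is connected by (2.4). ∎

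*Proof of Theorem 1.4.* Suppose $A(Y)=H$. By Theorem 4.4, each member of $Z\setminus\overline Y$ has an extension in a hole of $\overline Y$. A hole is an open subset of $r^{-1}(Z)$, so Lemma 6.1 gives $\mathcal B(H)\subseteq\overline Y$.

For the converse, it suffices to show that $A(\mathcal B(H))=H$. Suppose $x\in A(\mathcal B(H))\setminus H$, and choose $V\in Z$ with $x\notin V$. By Lemma 6.1, $V$ has an extension $U$ in the interior of $r^{-1}(Z)$. Apply Lemma 4.2 to obtain $\Phi=\operatorname{Val}(O)$ and $\mathfrak p$.

If $D_{\mathfrak p}$ were in $Z$, it would be in $\mathcal B(H)$ and would contain $x$. So $D_{\mathfrak p}\notin Z$, and the branch of $\mathfrak p$ in $\Phi$ lies outside $r^{-1}(Z)$. Thus $\Phi$ meets both the interior and the complement of $r^{-1}(Z)$.

Nonempty open sets are infinite, so $\Phi\setminus E_{\mathfrak m}$ also meets both. This set is connected by Lemma 6.2. It therefore contains a point $U'$ of $r^{-1}(Z)$ that is not interior. Since $U'$ is the only extension of $r(U')$, Lemma 6.1 gives $r(U')\in\mathcal B(H)$. But $x\notin r(U')$, a contradiction. ∎

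Let $R\supseteq H$ be an integrally closed overring. Following [O1], a representation $H=R\cap A(\Sigma)$, with $\Sigma\subseteq\mathfrak X\setminus\{F\}$, is *strongly irredundant* if no member of $\Sigma$ can be replaced by a proper overring.

**Corollary 6.3.** *Let $E=\overline{\mathcal B(H)}\setminus\operatorname{Zar}(R)$. A strongly irredundant representation $H=R\cap A(\Sigma)$ exists if and only if the isolated points of $E$ are dense in $E$. In that case it is unique, and $\Sigma$ is the set of isolated points of $E$.*

*Proof.* By Theorem 1.4, a set $\Sigma\subseteq Z$ satisfies $H=R\cap A(\Sigma)$ if and only if $E\subseteq\overline\Sigma$. Assume this holds. For $V\in\Sigma$, let $V^+$ be the smallest proper overring of $V$, and put
$$C_V=\operatorname{Zar}(R)\cup\overline{\Sigma\setminus\{V\}}\cup\overline{\{V^+\}}.$$
Then $E\subseteq C_V\cup\{V\}$, and $V$ can be replaced by $V^+$ exactly when $E\subseteq C_V$.

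If $\Sigma$ is strongly irredundant, then $E\setminus C_V=\{V\}$ for each $V\in\Sigma$. So $\Sigma$ is a dense subset of $E$ consisting of isolated points, and it must contain all of them.

Conversely, if the set $\Sigma$ of isolated points is dense in $E$, then $V\in E\setminus C_V$ for each $V\in\Sigma$. Hence $\Sigma$ is strongly irredundant. ∎

## 7. Ideal-theoretic properties

Let $H$ correspond to $(\mathcal P,K,\mathcal T)$, and let $Z=\operatorname{Zar}(H)$. Let $\Delta$ be the set of rings $O_w$, for $w\in K$ divisorial, such that some free tangent ring at $w$ is omitted from $\mathcal T$. Put $Z^\circ=(Z\cap X)\setminus\Delta$.

**Proposition 7.1.** *The localizations of $H$ at its prime ideals are $F$, the rings $D_{\mathfrak p}$ with $\mathfrak p\notin\mathcal P$, the members of $\Delta$, and the rings $A(C)$, where $C$ is a connected component of $Z^\circ$. The components $C$ are the sets $\operatorname{Val}(H_P)$, where $P$ ranges over the maximal ideals that lie over some $\mathfrak m$ and have residue field algebraic over $D/\mathfrak m$.*

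*Proof.* Let $V\in Z\cap\operatorname{Val}(D_{\mathfrak m})$. An element of a function field in one variable has no poles exactly when it is algebraic over the base field. So $V\in\Delta$ if and only if some $h\in H$ has residue in $k(V)$ transcendental over $D/\mathfrak m$. In that case the center of $V$ on the normalization $B\subseteq H$ of $D[h]$ is nonzero and nonmaximal. Hence $V$ is a localization of $B$, and so of $H$.

If $V\in Z^\circ$, its center $P$ is therefore maximal and residually algebraic, and $\operatorname{Val}(H_P)\subseteq Z^\circ$. This set is connected by (2.4). For $h\in H$ and $g\in D[t]$, the condition $g(h)\in\mathfrak m_V$ is open. So the minimal polynomial of the residue of $h$ is locally constant on $Z^\circ$. Hence the center is constant on each component of $Z^\circ$. Since every prime of $H$ is the center of a member of $Z$, the proposition follows. ∎

*Proof of Corollary 1.3.* (1) A hidden prime divisor in $Z\setminus\Delta$ has the same center on $H$ as its tangent rings, which is impossible if $H$ is Prüfer. Conversely, if some $H_P$ is not a valuation ring, then by (2.2) it is dominated by a hidden prime divisor. This divisor is not a localization of $H$, so it is not in $\Delta$.

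(2) Suppose $V$ is a member of $\mathcal T$, or $V=O_v$ for an isolated branch $v\in K$. Deleting $V$ from $\mathcal T$, or $v$ from $K$, leaves an admissible triple. In the second case (b) persists because, by (2.5) and (2.6), no component of an open subset of $\widetilde{\mathcal V}$ lies entirely over $v$.

The new triple defines a ring $H'\supsetneq H$ with $H=H'\cap V$, and $H'$ lies in the rank one overring $W$ of $V$. For $0\ne d\in D\cap\mathfrak m_W$ we have $dH'\subseteq H$. So $H$ is not completely integrally closed.

Conversely, let $x\notin H$ satisfy $dx^n\in H$ for all $n$, where $0\ne d\in D$. If $V\in Z$ and $x\notin V$, then $\bigcap_nx^{-n}V$ is a prime ideal of $V$ containing $d$ but not $1/x$. So $V$ has rank two, and Lemma 5.1 applies to $1/x$. Thus $Z\cap N(1/x)$ is a nonempty finite set of rank two rings, each of which is isolated in $Z$. Such a ring is either a member of $\mathcal T$ or, by (2.6), the ring of an isolated branch in $K$.

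(3) Suppose $H$ is Noetherian. Then $\mathcal T=\emptyset$ by (2). If $v$ lies in the boundary $\partial K$, then $O_v$ is not interior to $Z$, by (2.6). So $O_v\in\mathcal B(H)$ by Lemmas 3.2 and 6.1, and its center on $H$ has height one. The rings $O_v$ with $v\in\partial K$ are therefore essential valuation rings of the Krull domain $H$.

Conversely, under the stated conditions
$$H'=\bigcap_{\mathfrak p\notin\mathcal P}D_{\mathfrak p}\cap\bigcap_{v\in\partial K}O_v$$
is a Krull overring of $H$, hence Noetherian. Its triple has the form $(\mathcal P,K',\mathcal T')$, with $\partial K\subseteq K'\subseteq K$. The set $K\setminus K'$ is open and closed in $\mathcal V\setminus K'$, and it contains no branch of a member of $\mathcal P$. By (b) it is empty. Since $\mathcal T=\emptyset$, we conclude that $H'=H$. ∎

The Prüfer criterion can be applied to any defining family of valuation rings.

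**Corollary 7.2.** *For $\emptyset\ne Y\subseteq\mathfrak X$, the ring $A(Y)$ is Prüfer if and only if $\overline Y$ has no holes and every hidden prime divisor has a tangent ring outside $\overline Y$.*

*Proof.* If $\overline Y$ has a hole, then by Theorem 4.4 and Lemma 6.1 the ring $A(Y)$ has a two-dimensional Noetherian overring, so it is not Prüfer. Otherwise $\operatorname{Zar}(A(Y))=\overline Y$, and Corollary 1.3(1) applies. ∎

*Proof of Theorem 1.5.* (1) ⇒ (2). This holds for every integrally closed domain [Z].

(2) ⇒ (3). Suppose $H_P$ is not a valuation ring. Then $P$ lies in no maximal $t$-ideal, so it contains an ideal $J=(a_1,\dots,a_n)$ with $a_i\neq0$ and $J^{-1}=H$. Every power of $J$ also has inverse $H$, so $H=\bigcap_iH[1/a_i]$. Thus $\bigcup_i\operatorname{Zar}(H[1/a_i])$ is a closed representation of $H$ that misses $\operatorname{Val}(H_P)$.

By Theorem 1.4, each member of $\operatorname{Val}(H_P)$ dominates a two-dimensional normal Noetherian local overring $R$ of $H$. This ring $R$ dominates $H_P$, and $\operatorname{Val}(R)$ is open by Lemma 3.3. Finitely many such sets cover $\operatorname{Val}(H_P)$. Hence $H_P$ is a finite intersection of Krull domains, and it is Noetherian by (2.3).

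(3) ⇒ (1). Let $I$ be a nonzero finitely generated ideal, and let $M$ be the kernel of a surjection $H^n\to I$. Let $C$ be the set of primes containing $II^{-1}$. For $P\in C$, the ring $H_P$ is not a valuation ring, so it is Noetherian of dimension two. By Lemma 3.3, $\operatorname{Val}(H_P)$ is open.

The preimage of $C$ in $Z$ is patch closed and is the disjoint union of these open sets. So $C$ is finite. The complement of this preimage is closed in $Z$, so its image $\operatorname{Spec}(H)\setminus C$ is quasicompact.

On $\operatorname{Spec}(H)\setminus C$ the ideal $I$ is invertible, so $M$ is locally free of finite rank there. Hence finitely many elements of $M$ generate $M_P$ for all $P\notin C$. Finitely many more suffice at the primes in $C$, where $H_P$ is Noetherian. Thus $M$ is finitely generated. ∎

## 8. Two-dimensional regular local rings

When $D$ is a regular local ring, $\mathcal V$ is the valuative tree, and every closed subset of it occurs in the classification.

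**Corollary 8.1.** *Let $D$ be a regular local ring.*

1. *For every nonempty $Y\subseteq\operatorname{Val}(D)$, we have $\operatorname{Zar}(A(Y))=\overline Y$.*
2. *Let $K\subseteq\mathcal V$ be closed, and let $\mathcal P$ be the set of height one primes with no branch in $K$. Then $(\mathcal P,K,\mathcal T)$ is admissible for every set $\mathcal T$ of tangent rings free for $K$.*

*Proof.* Identify $X$ with $\operatorname{Val}(\widehat D)$. We claim that every nonempty open set $\Phi\subseteq X$ contains all the branches of some $\mathfrak p$.

A spot has infinitely many height one primes, of which only finitely many contain $\mathfrak m$. So $\Phi$ contains a branch of a prime $g\widehat D$. This prime has only one branch $u\in\mathcal V$, because $\widehat D/g\widehat D$ is complete. By (2.6), $\Phi\supseteq\rho^{-1}(G)$ for an open neighborhood $G$ of $u$.

The compact sets $\{v:v(g)\ge n\}$ decrease to $\{u\}$, so one of them lies in $G$. Choose $0\ne h\in\mathfrak m$ with $h-g\in\mathfrak m^n\widehat D$. Every branch of a prime factor of $h$ then lies in $G$. This proves the claim, and (2) follows.

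In (1), the patch closure of $Y$ lies in $X$. So a prime with no branch in $\overline Y$ is a pole, and the claim shows that $\overline Y$ has no holes. ∎

Statement (1) extends to arbitrary subsets the fact, proved in [HLOT2], that a Zariski closed connected subset of $\operatorname{Val}(D)$ can be recovered from its intersection. The interval rings of [HLOT3] arise in (2) when $K$ is a segment of monomial valuations and $\mathcal T$ contains all the free tangent rings.

We also obtain a global description of the rings studied in [OT]. A ring $H$ lies in $D_f$ exactly when every member of $\mathcal P$ contains $f$. If $f$ is a regular parameter, then $fD$ has a single branch $b$. Thus the integrally closed rings $H$ with $D\subsetneq H\subseteq D_f$ correspond bijectively to the pairs $(G,\mathcal T)$, where $G$ is a connected open neighborhood of $b$ in $\mathcal V$ and $\mathcal T$ is a set of tangent rings free for $\mathcal V\setminus G$.

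We close with two examples showing that the hypotheses of Theorem 1.1 are needed.

**Example 8.2.** Let $k$ be a field of characteristic not $2$. Nagata [N, Appendix, Example 7] constructs a regular local ring $R\supseteq k[x,y]$ with completion $k[[x,y]]$, and an element $w\in xk[[x]]$, such that $z=(y+w)^2\in R$ and $D=R[t]/(t^2-z)$ is a normal local domain. This ring has two sheets $S_\pm=k[[x,y]]$, on which $t=\pm(y+w)$.

The height one prime $\mathfrak p=(x,t+y)$ generates the maximal ideal of $S_+$, so it has no branch on $S_+$. The open set $N(x,t+y)=\operatorname{Val}(D)\cup\{D_{\mathfrak p}\}$ is connected and contains $D_{\mathfrak p}$. Nevertheless, $\operatorname{Val}(S_+)$ is a hole of its complement. So the sheets cannot be ignored when $D$ is not analytically normal.

**Example 8.3.** Let $R=k[x,y,z]_{(x,y,z)}$ and $\Omega=N(x)\cup N(y,z)\subseteq\operatorname{Zar}(R)$. The set $\Omega$ lies between $\operatorname{Val}(R)$ and its closure, so it is connected, and it contains $R_{(x)}$. The rings outside $\Omega$ intersect in $R[1/x]$. This ring is contained in the valuation rings centered on $(y,z)$, which belong to $\Omega$. So Theorem 1.1 fails in dimension three.
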